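\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}
\numberwithin{equation}{section}

\begin{document}

\title{Well-posedness of Hall-magnetohydrodynamics\\ in bounded conductors\\ for large continuous magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous, resistive Hall-magnetohydrodynamic equations in a smooth bounded three-dimensional conductor. Each boundary component is either a perfectly conducting wall, where the boundary condition is nonlinear, or an interface with vacuum, where it is nonlocal. We prove local well-posedness for every initial velocity in $L^3$ and every continuous initial magnetic field. These are scaling-critical spaces, and the data need not be small or have any differentiability. The resistivity and the Hall coefficient are only bounded and measurable. The solution is unique among weak solutions with bounded magnetic field, depends on the data in a locally Lipschitz way, and is global for small data. The main tool is a resolvent estimate in the maximum norm for the eddy current operator with a nonsymmetric measurable resistivity.
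\end{abstract}

\section{Introduction}

In a strongly magnetized conductor the magnetic field is carried by the electrons rather than by the bulk of the material. The difference between the two velocities is proportional to the current density, and it adds the \emph{Hall term} to Ohm's law. This effect matters in laboratory plasmas and in magnetic reconnection. It also drives the evolution of the field in the crust of a neutron star \cite{GR}.

Such conductors have boundaries. A laboratory plasma is enclosed by metal walls. The crust of a neutron star lies between a highly conducting core and an exterior that is commonly modelled as vacuum, and its material coefficients vary strongly with depth.

The resulting Hall-magnetohydrodynamic (Hall-MHD) system couples the Navier--Stokes equations with a quasilinear parabolic system for the magnetic field $B$. The Hall term has the same order as the resistive term, and their ratio is proportional to $|B|$. So it is not a perturbation when the field is large, and the maximum norm of $B$ is critical. At a perfectly conducting wall the Hall term enters the boundary condition and makes it nonlinear. At an interface with vacuum the field must be matched to an exterior potential field, which is a nonlocal condition.

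The wall conditions were formulated by Acheritogaray, Degond, Frouvelle and Liu \cite{ADFL}, who constructed weak solutions in the periodic case. The well-posedness theory has since been developed mostly without boundaries. Smooth solutions in $\R^3$ were obtained in \cite{CDL,CL}, data in $H^s$ with $s>3/2$ were treated in \cite{Dai}, and fields in $H^{3/2}$ in \cite{Zh}. Danchin and Tan \cite{DT} reached the critical Besov spaces, with $\curl B_0\in\dot B^{3/p-1}_{p,1}$ and $p<\infty$, for small data. For $p=2$ and equal viscosity and resistivity they also allow large data. Besov--Morrey spaces are considered in \cite{FS}. All these results require some differentiability of $B_0$. For domains, the closest work is the recent paper of Monniaux \cite{Mon}. It studies the equation for $B$ alone, with constant coefficients and a perfectly conducting wall, and proves local existence of mild solutions in subcritical spaces on smooth bounded domains.

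Here we solve the initial boundary value problem for the full system, locally in time, at critical regularity and for data of any size. The initial field is only continuous, so that the initial current is in general a distribution. Both kinds of boundary are allowed, and the coefficients may be discontinuous and anisotropic. To our knowledge, well-posedness for large continuous fields was not known even without boundaries. We do not decide whether large solutions exist for all time.

The proof freezes the Hall coefficient at the initial field and rests on a maximum norm estimate for the resolvent of the frozen operator. Below the skin depth we reduce the system to a scalar equation and use the De Giorgi--Nash theorem. This reduction is known for Maxwell's equations from the work of Kang and Kim \cite{KK}, Yin \cite{Yin} and Alberti \cite{Alb}. Above the skin depth we localize the energy estimate, as in the method of Masuda and Stewart \cite{Ste}. The vacuum field obstructs this localization, much as the pressure does for the Stokes system, and we follow the strategy of Abe, Giga and Hieber \cite{AGH} in estimating it separately. The new point is that the vacuum response is the projection of a field supported in the skin layer, which makes it small in a weak norm. The nonlinear argument uses time-weighted norms in the manner of Kato \cite{Kato}; see \cite{KL} for quasilinear equations with rough data.

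Section~\ref{model} describes the model and its energy balance. The function spaces and the main theorem are presented in Section~\ref{results}, and Section~\ref{proof} contains the proof.

\section{The model}\label{model}

The conductor occupies a bounded domain $\Omega\subset\R^3$ with smooth boundary $\Gamma$ and outer normal $n$. Its topology is arbitrary. Each component of $\R^3\setminus\overline\Omega$ is either vacuum or a perfect conductor. Let $\Omega'$ be the union of the vacuum components, and put
\[
\Gamma_v=\partial\Omega',\qquad \Gamma_w=\Gamma\setminus\Gamma_v,\qquad D=\Omega\cup\Gamma_v\cup\Omega'.
\]
The magnetic field lives in $D$, and $\partial D=\Gamma_w$. A vessel with conducting walls corresponds to $D=\Omega$, and an isolated body to $D=\R^3$. For a stellar crust, $D$ is the exterior of the core.

Without displacement current, and with permeability one, the field equations in $D$ are
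\begin{equation}\label{maxwell}
B_t+\curl E=0,\qquad \dive B=0,\qquad J=\curl B .
\end{equation}
There are no surface currents on $\Gamma_v$, and $J=0$ in $\Omega'$. In $\Omega$ the electric field is given by the generalized Ohm law
\begin{equation}\label{ohm}
E=\eta J+h\,J\times B-u\times B ,
\end{equation}
where $\eta(x)$ is the resistivity matrix and $h(x)$ the Hall coefficient. The velocity $u$ and the pressure $\pi$ satisfy
\begin{equation}\label{ns}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla\pi=J\times B,\qquad \dive u=0\qquad\text{in }\Omega .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma,\qquad B\cdot n=0,\quad E\times n=0\ \text{ on }\Gamma_w ,
\end{equation}
and $B$ is square integrable if $D$ is unbounded.

Since $(J\times B)\cdot J=0$, the Hall term does no work. Formally we therefore have the energy balance
\begin{equation}\label{energy}
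\mathcal E(t)+\int_0^t\!\!\int_\Omega\big(\nu|\nabla u|^2+\eta J\cdot J\big)=\mathcal E(0),
\qquad \mathcal E=\frac12\int_\Omega|u|^2+\frac12\int_D|B|^2 .
\end{equation}
For a solid conductor one sets $u=0$ and drops \eqref{ns}. This is \emph{electron MHD}. With constant coefficients it is invariant under $B\mapsto B(\lambda x,\lambda^2t)$, which preserves the maximum norm. Likewise, the $L^3$ norm is preserved by the Navier--Stokes scaling.

\section{Well-posedness results}\label{results}

\subsection{Notation and preliminaries}

We write $\|\cdot\|_p$ for $L^p$ norms, $[\,\cdot\,]_\alpha$ for the H\"older seminorm, and $K_r(x)$ for balls. The space $L^p_\sigma$ consists of the solenoidal fields in $L^p(\Omega)$ that are tangent to $\Gamma$, and $\mathbb P$ is the Helmholtz projection onto it. Set
\begin{align*}
W&=\{\phi\in L^2(D):\ \curl\phi\in L^2(D),\ \curl\phi=0\text{ in }\Omega'\},\\
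V&=\{b\in W:\ \dive b=0\text{ in }D,\ b\cdot n=0\text{ on }\Gamma_w\},\\
X&=\{b\in C(\overline D)\cap L^2(D):\ \dive b=0\text{ in }D,\ \curl b=0\text{ in }\Omega',\ b\cdot n=0\text{ on }\Gamma_w\}.
\end{align*}
By Gaffney's inequality, $V$ is a closed subspace of $H^1(D)$ with equivalent norm $\|b\|_2+\|\curl b\|_2$. We let $H$ be its closure in $L^2(D)$ and use the triple $V\subset H\subset V'$. The Helmholtz projection of $D$ maps $W$ to $V$ and preserves the curl.

If $D$ is unbounded, each $b\in X$ is harmonic and square integrable near infinity, so $|b(x)|\le C\|b\|_\infty|x|^{-2}$ there. In all cases, then, $X$ is a Banach space of uniformly continuous fields under the maximum norm, and $\|b\|_2\le C\|b\|_\infty$.

Let $\cR$ be the reflection across $\Gamma$ along the normals, defined in a tubular neighbourhood. We fix $\rho_1\in(0,1/10)$ so small that the following properties hold. A ball of radius $10\rho_1$ which meets $\Gamma$ lies in this neighbourhood and meets only one component of $\Gamma$. For $x_0\in\Gamma_v$ and $r\le10\rho_1$, the set $\Omega'\cap K_r(x_0)$ is uniformly bi-Lipschitz equivalent to a half ball of radius $r$.

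In the following local norms, functions are extended by zero. For $\alpha\in(0,1/2]$ let
\begin{gather*}
\|g\|_{(\rho)}=\sup_x\rho^{-3/2}\|g\|_{L^2(K_\rho(x))},\qquad
\|g\|_Y=\sup_{x,\ r>0}r^{-1/2-\alpha}\|g\|_{L^2(K_r(x))},\\
|g|_\delta=\sup_{x,\ 0<r\le\delta}\Big(\frac\delta r\Big)^{\alpha}r^{-1/2}\|g\|_{L^2(K_r(x))} .
\end{gather*}
Covering and H\"older's inequality give, for $0<\delta\le\ell$,
\begin{equation}\label{norms}
\Big(\frac\ell\delta\Big)^\alpha|g|_\delta\le|g|_\ell\le C\,\frac\ell\delta\,|g|_\delta,
\qquad \delta\|g\|_{(\delta)}\le|g|_\delta\le C\delta^{1/2}\|g\|_6 .
\end{equation}

We use two results from the literature. The first is due to Costabel and McIntosh \cite[Thm.~4.6]{CM}. There are pseudodifferential operators $R_1,R_2$ of order $-1$ and a smoothing operator $R_0$ such that every $e\in L^2(\Omega)$ satisfies
\begin{equation}\label{CM}
e=\nabla R_1e+R_2\curl e+R_0e\quad\text{in }\Omega .
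\end{equation}
The values of these operators in $\Omega$ do not depend on how their arguments are extended. There is a second such family which preserves supports in $\overline\Omega$, and for which \eqref{CM} holds in $\R^3$ for fields supported in $\overline\Omega$.

The second result is the De Giorgi--Nash theorem in Morrey's form (see, e.g., \cite{GrR}). Let $\sigma$ be a real, bounded, measurable and uniformly positive matrix, not necessarily symmetric. Suppose that $\dive(\sigma\nabla\psi+G)=g$ in $\Omega$, with either $\psi=0$ or $(\sigma\nabla\psi+G)\cdot n=0$ on $\Gamma$. If $\alpha$ is small enough, depending only on $\Omega$ and the bounds on $\sigma$, then
\begin{equation}\label{DGN}
\|\nabla\psi\|_Y\le C\big(\|G\|_Y+\|g\|_q+\|\nabla\psi\|_2\big),\qquad q=\frac3{2-\alpha}.
\end{equation}
This follows from the H\"older estimate for the homogeneous equation by comparison on balls, since $\|g\|_{L^{6/5}(K_r)}\le Cr^{1/2+\alpha}\|g\|_q$.

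\begin{lemma}\label{current}
Let $M$ be a real, bounded, measurable and uniformly positive matrix on $\Omega$. Choose $\alpha\in(0,1/2]$ so that \eqref{DGN} holds for $\sigma=M^{-1}$. If $e,j\in L^2(\Omega)$ satisfy $e=Mj+F$, and either $e\times n=0$ on $\Gamma$ or $j\cdot n=0$ on $\Gamma$, then
\[
\|j\|_Y\le C\big(\|F\|_Y+\|\curl e\|_q+\|\dive j\|_q+\|e\|_2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{CM}, $e=\nabla\psi+G$ with $\|G\|_{W^{1,q}}\le C(\|\curl e\|_q+\|e\|_2)$. If $e\times n=0$, we extend $e$ by zero and use the second family, so that $\psi\in H^1_0(\Omega)$. We have $W^{1,q}\subset L^{3/(1-\alpha)}\subset Y$. Now apply \eqref{DGN} to $j=M^{-1}(\nabla\psi+G-F)$.
\end{proof}

\begin{lemma}\label{field}
For $b\in V$ and $0<\delta\le\rho_1$,
\begin{align}
\|b\|_\infty+\delta^\alpha[b]_\alpha&\le C\big(|\curl b|_\delta+\|b\|_{(\delta)}\big),\label{holder}\\
\big\||g||b|\big\|_{L^2(\Omega)}&\le C|g|_\delta\big(\|b\|_V+\delta^{-1}\|b\|_2\big).\label{mult}
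\end{align}
\end{lemma}

\begin{proof}
Let $m$ be the bracket in \eqref{holder}. Let $\zeta$ be a cutoff between concentric balls of radii $\delta$ and $2\delta$, and put $v=\zeta b$. The inequalities of Gaffney and Sobolev give $\|v\|_6\le C\delta^{1/2}m$, whatever the centre. Consequently
\[
\|\curl v\|_Y+\|\dive v\|_Y+\|v\|_2\le C\delta^{-\alpha}m .
\]
Since $Y\subset B^{\alpha-1}_{\infty,\infty}$, operators of order $-1$ map $Y$ locally into $C^\alpha$. If the support of $\zeta$ does not meet $\Gamma_w$, the Helmholtz representation in $\R^3$ gives $[v]_\alpha\le C\delta^{-\alpha}m$.

Otherwise we regard $v$ as a field in $\Omega$ tangent to $\Gamma$. By \eqref{CM}, $v=\nabla\psi+G$. Using the Newton potential, we also write $\dive v=\dive G_1$. Both $G$ and $G_1$ have $C^\alpha$ norm at most $C\delta^{-\alpha}m$. The Schauder estimate for
\[
\dive(\nabla\psi+G-G_1)=0,\qquad(\nabla\psi+G-G_1)\cdot n=-G_1\cdot n
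\]
gives the same bound for $[v]_\alpha$. Together with the bound on the local means of $b$, this proves \eqref{holder}.

For \eqref{mult}, extend $b$ to $\R^3$ boundedly in $L^2$ and in $H^1$, and put $k=|\nabla b|+|b|/\delta$. Then $|b(x)|\le C\int_{K_\delta(x)}k(y)|x-y|^{-2}dy$. The Cauchy--Schwarz inequality yields
\[
|b(x)|^2\le C\delta^\alpha\int_{K_\delta(x)}k(y)^2|x-y|^{-1-\alpha}dy .
\]
Multiply by $|g(x)|^2$ and integrate. Summation over dyadic shells gives
\[
\int_{K_\delta(y)}|g(x)|^2|x-y|^{-1-\alpha}dx\le C\delta^{-\alpha}|g|_\delta^2,
\]
and \eqref{mult} follows.
\end{proof}

\begin{lemma}\label{dense}
The fields $b\in X\cap V$ with bounded curl are dense in $X$. In particular, $X\subset H$.
\end{lemma}

\begin{proof}
Near $\Gamma_w$ define $\mathcal Sb=|\det\nabla\cR|\,(\nabla\cR)^{-1}\,b\circ\cR$. This involution preserves solenoidal fields, and $\mathcal Sb=b-2(b\cdot n)n$ on $\Gamma_w$. Given $b\in X$, extend it across $\Gamma_w$ by $\mathcal Sb$. The extension is continuous, solenoidal and invariant under $\mathcal S$. Let $b^\eps$ be its mollification with a kernel supported in $K_\eps(0)$. Then $b^\eps\to b$ and $\eps\nabla b^\eps\to0$ uniformly.

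We modify $b^\eps$ in disjoint fixed neighbourhoods of $\Gamma_w$ and $\Gamma_v$. Near $\Gamma_w$ we replace it by
\[
b^\eps+\tfrac12\chi(\mathcal Sb^\eps-b^\eps),
\]
where $\chi$ is a fixed cutoff equal to one near $\Gamma_w$. This field is tangent to $\Gamma_w$, and its divergence $\frac12\nabla\chi\cdot(\mathcal Sb^\eps-b^\eps)$ tends to zero uniformly.

Near $\Gamma_v$ we replace it by $(\nabla\Phi)^Tb^\eps\circ\Phi$, where $\Phi(x)=x+2\eps Z(x)$. Here $Z$ is a fixed smooth field supported near $\Gamma_v$, which close to $\Gamma_v$ is the normal extension of $n$. For small $\eps$, the map $\Phi$ sends $\Omega'$ to points of $\Omega'$ at distance more than $\eps$ from $\Omega$. The new field is therefore curl-free in $\Omega'$. Its divergence is bounded by $C\eps(\|b^\eps\|_\infty+\|\nabla b^\eps\|_\infty)$.

We have obtained smooth fields $\tilde b^\eps\to b$ whose divergence has fixed bounded support and tends to zero uniformly. Solve $\Delta\psi^\eps=\dive\tilde b^\eps$ in $D$, with $\partial_n\psi^\eps=0$ on $\Gamma_w$ and $\nabla\psi^\eps\in L^2$. Then $\|\nabla\psi^\eps\|_\infty\to0$, and $\tilde b^\eps-\nabla\psi^\eps$ is the required approximation.
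\end{proof}

\subsection{Hypotheses}

\begin{hypothesis}\label{hyp}
The geometry is as in Section~\ref{model}, and
\begin{itemize}
\item[(i)] $\nu>0$ is a constant;
\item[(ii)] $\eta\in L^\infty(\Omega;\R^{3\times3})$, and $\eta(x)\xi\cdot\xi\ge\eta_0|\xi|^2$ for some $\eta_0>0$;
\item[(iii)] $h\in L^\infty(\Omega)$;
\item[(iv)] $u_0\in L^3_\sigma$ and $B_0\in X$.
\end{itemize}
\end{hypothesis}

\begin{remark}
No compatibility with the nonlinear condition $E\times n=0$ is imposed on the data. The regularity required of $B_0$ is weaker than $H^s$ with $s>3/2$, than $W^{1,p}$ with $p>3$, and than $B^{3/p}_{p,1}$ for every $p$.
\end{remark}

\subsection{Weak formulation and main theorem}

Testing \eqref{maxwell} with fields that are curl-free in $\Omega'$ eliminates the electric field in the vacuum.

\begin{problem}\label{prob}
Given $T>0$, find
\begin{align*}
u&\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_0(\Omega)),\\
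B&\in L^2(0,T;V)\cap H^1(0,T;V')\cap L^\infty(D\times(0,T))
\end{align*}
with $(u,B)(0)=(u_0,B_0)$, such that, with $J=\curl B$,
\begin{align*}
&\frac{d}{dt}\int_\Omega u\cdot\varphi+\int_\Omega\big(\nu\nabla u:\nabla\varphi+(u\cdot\nabla u)\cdot\varphi\big)=\int_\Omega(J\times B)\cdot\varphi,\\
&\frac{d}{dt}\int_DB\cdot\phi+\int_\Omega\big(\eta J+hJ\times B-u\times B\big)\cdot\curl\phi=0
\end{align*}
for all solenoidal $\varphi\in H^1_0(\Omega)$ and all $\phi\in V$, and such that \eqref{energy} holds with ``$\le$'' for all $t\in[0,T]$.
\end{problem}

\begin{theorem}\label{main}
Under Hypothesis~\ref{hyp} there are $T^*\in(0,\infty]$ and
\[
(u,B)\in C([0,T^*);L^3_\sigma\times X)
\]
such that the following statements hold for every $T<T^*$.
\begin{itemize}
\item[(a)] The pair $(u,B)$ solves Problem~\ref{prob}, with equality in \eqref{energy}. For some $\alpha>0$,
\[
\sup_{0<t\le T}\big(t^{1/4}\|u(t)\|_6+t^{\alpha/2}[B(t)]_\alpha\big)<\infty .
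\]
\item[(b)] Problem~\ref{prob} has no other solution.
\item[(c)] For all $(\tilde u_0,\tilde B_0)$ in a neighbourhood of $(u_0,B_0)$ in $L^3_\sigma\times X$, the corresponding solution exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\big(\|\tilde u-u\|_3+\|\tilde B-B\|_\infty\big)\le C\big(\|\tilde u_0-u_0\|_3+\|\tilde B_0-B_0\|_\infty\big).
\]
\end{itemize}
If $T^*<\infty$, then $(u,B)(t_k)$ does not converge in $L^3_\sigma\times X$ along any sequence $t_k\uparrow T^*$. If $\|u_0\|_3+\|B_0\|_\infty$ is small enough, then $T^*=\infty$.
\end{theorem}

\begin{remark}
Omitting $u$ from the proof gives the same theorem for electron MHD. In that case the solution continues past a time $T$ as soon as the fields $B(t_k)$ are bounded and equicontinuous along one sequence $t_k\uparrow T$. Omitting the boundary gives the theorem on the torus. The proof also shows that the linear eddy current operator generates a strongly continuous analytic semigroup on $X$.
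\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first derive estimates for the linear problem with frozen Hall coefficient. We then construct a local solution by contraction, prove uniqueness, and finally pass to the maximal solution.

\subsection{A-priori estimates for the frozen problem}

Fix $B_*\in X$ and put $M(x)\xi=\eta(x)\xi+h(x)\,\xi\times B_*(x)$. This matrix is real and bounded, and $M\xi\cdot\xi\ge\eta_0|\xi|^2$ for $\xi\in\R^3$. Fix $\alpha$ as in Lemma~\ref{current}. Constants may depend on the geometry, on $\nu$, $\eta$, $h$, and on $\|B_*\|_\infty$. Define $L:V\to V'$ and $\cC:L^2(\Omega)\to V'$ by
\[
\langle Lb,\phi\rangle=\int_\Omega M\curl b\cdot\curl\phi,\qquad\langle\cC F,\phi\rangle=\int_\Omega F\cdot\curl\phi .
\]
For complex $\xi$, the numbers $M\xi\cdot\bar\xi$ lie in a sector $|\arg\,\cdot\,|\le\theta_0<\pi/2$. Fix $\theta\in(\pi/2,\pi-\theta_0)$. For $|\arg z|\le\theta$ and real $\zeta$ we then have
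\begin{equation}\label{sector}
\Big|z\int\zeta^2|w|^2+\int\zeta^2MJ\cdot\bar J\Big|\ge c\int\zeta^2\big(|z||w|^2+|J|^2\big).
\end{equation}

Let $z\ne0$ lie in this sector, let $f\in X$ and $F\in L^2(\Omega)$, and set
\[
b=(z+L)^{-1}(zf-\cC F),\quad J=\curl b,\quad E=MJ+F,\quad w=b-f .
\]
The inverse exists by the Lax--Milgram theorem. Since $w$ is orthogonal to gradients,
\begin{equation}\label{res}
z\int_Dw\cdot\phi+\int_\Omega E\cdot\curl\phi=0\qquad\text{for all }\phi\in W .
\end{equation}
In particular, $\curl E=-zw$ in $\Omega$ and $E\times n=0$ on $\Gamma_w$. Also $J\cdot n=0$ on $\Gamma_v$, because $J$ is solenoidal in $D$ and vanishes in $\Omega'$.

The length $\delta=|z|^{-1/2}$ is the skin depth. For $\delta\le\rho\le\rho_1$ put
\[
\eps=\frac\delta\rho,\qquad N=\|w\|_{(\rho)}+\delta\|J\|_{(\rho)},\qquad S=\|f\|_\infty+\delta\|F\|_{(\rho)} .
\]
These quantities are finite. Our first goal is $N\le CS$.

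\step{First estimate: the field in the vacuum.}
Let $\eps\le1/4$. We claim that
\begin{align}
&|w(x)|\le C\eps^{1/2}(N+S)&&\text{if }x\in\Omega',\ \dist(x,\Omega)\ge\rho,\label{far}\\
&\|w\|_{L^{6/5}(U)}\le C\eps^{1/12}\rho^{5/2}(N+S)&&\text{if }U=\Omega'\cap K_{4\rho}(x_0),\ x_0\in\Gamma_v .\label{near}
\end{align}

Let $\Xi\in L^2(\Omega')$ be curl-free. Its reflection $\Xi^*=(\nabla\cR)^T\,\Xi\circ\cR$ is curl-free and has the same tangential trace on $\Gamma_v$. With $\chi=(1-\dist(\cdot,\Gamma_v)/\delta)^+$, let $\phi=\Xi$ in $\Omega'$ and $\phi=\chi\,\Xi^*$ in $\Omega$. Then $\phi\in W$ and $\curl\phi=\nabla\chi\times\Xi^*$ in $\Omega$. By \eqref{res} and a change of variables,
\[
\int_{\Omega'}w\cdot\Xi=-\int_\Omega\big(\chi w+z^{-1}E\times\nabla\chi\big)\cdot\Xi^*=\int_{\Omega'}G\cdot\Xi .
\]
Here $G$ is independent of $\Xi$, is supported within distance $\delta$ of $\Gamma_v$, and satisfies $|G|\le C(|w|+\delta|E|)\circ\cR$. As $w$ is itself curl-free in $\Omega'$, we conclude that
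\[
w=\Pi G\quad\text{in }\Omega',
\]
where $\Pi$ is the orthogonal projection of $L^2(\Omega')$ onto the curl-free fields.

We have $\|G\|_{(\rho)}\le C(N+S)$. For $r\ge\rho/2$, the part of the layer inside a ball $K_r$ is covered by $C(r/\rho)^2$ balls of radius $\rho$. Each of them meets the layer in a set of volume at most $C\rho^2\delta$. Hence
\begin{equation}\label{GL1}
\|G\|_{L^1(K_r)}\le Cr^2\rho\,\eps^{1/2}(N+S).
\end{equation}

Next we record two bounds for $\Pi$. Suppose that $g\in L^2(\Omega')$ vanishes in $K_r(x)$, where $x\in\Omega'$ and $r\le1$. In that ball $\Pi g$ is curl-free, solenoidal and tangent to $\Gamma_v$, because $\Pi g-g$ is orthogonal to all gradients. The local gradient estimate for the homogeneous Neumann problem gives
\[
|\Pi g(x)|\le Cr^{-3/2}\|\Pi g\|_{L^2(K_{r/2}(x))}\le Cr^{-3/2}\|g\|_2 .
\]
Since $\Pi$ is self-adjoint, duality gives the first of the bounds
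\begin{equation}\label{Pi}
\|\Pi g\|_{L^2(\Omega'_r)}\le Cr^{-3/2}\|g\|_1,\qquad\|\Pi g\|_{L^\infty(\Omega'_r)}\le Cr^{-3}\|g\|_1 ,
\end{equation}
where $\Omega'_r$ is the set of points of $\Omega'$ at distance at least $r$ from the support of $g$. The second follows by combining the first with the local estimate.

Let $G_1$ be the restriction of $G$ to any set at distance at least $\rho/2$ from $x$. Split it into dyadic shells around $x$ of radii $r=2^k\rho\le1$, $k\ge-1$, and a remainder at distance at least $1$. By \eqref{GL1} and \eqref{Pi},
\begin{equation}\label{tail}
|\Pi G_1(x)|\le C\eps^{1/2}(N+S)\Big(\rho+\sum_{k\ge-1}2^{-k}\Big)\le C\eps^{1/2}(N+S).
\end{equation}
This proves \eqref{far}.

For \eqref{near}, let $G_0$ be the restriction of $G$ to $K_{5\rho}(x_0)$. The contribution of $G-G_0$ is controlled by \eqref{tail}. Put $\ell=\eps^{1/4}\rho\ge2\delta$, and let $U_0$ be the part of $U$ within distance $\ell$ of $\Gamma_v$. H\"older's inequality, \eqref{GL1} and \eqref{Pi} give
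\begin{align*}
\|\Pi G_0\|_{L^{6/5}(U_0)}&\le C(\rho^2\ell)^{1/3}\|G_0\|_2\le C\eps^{1/12}\rho^{5/2}(N+S),\\
\|\Pi G_0\|_{L^{6/5}(U\setminus U_0)}&\le C\rho\,\ell^{-3/2}\|G_0\|_1\le C\eps^{1/8}\rho^{5/2}(N+S).
\end{align*}
This proves \eqref{near}.

\step{Second estimate: scales above the skin depth.}
Let $x_0\in\Gamma_v$, and let $\zeta$ be a cutoff between $K_{3\rho}(x_0)$ and $K_{4\rho}(x_0)$. On the simply connected set $U$ we can write $b=\nabla\psi$, with $\psi$ of mean zero. By the Sobolev--Poincar\'e inequality, $\|\psi\|_{L^2(U)}\le C\|b\|_{L^{6/5}(U)}$. Extend $\psi$ to $K_{4\rho}(x_0)$ by an operator which, after rescaling, is uniformly bounded in $L^2$ and in $H^1$. In view of \eqref{near},
\begin{equation}\label{psi}
\|\psi\|_2\le C\rho^{5/2}\big(S+\eps^{1/12}(N+S)\big),\qquad\|\nabla\psi\|_2\le C\rho^{3/2}(N+S).
\end{equation}
The field $\phi=\zeta^2b+\psi\nabla\zeta^2$ belongs to $W$, since
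\[
\curl\phi=\zeta^2J+\nabla\zeta^2\times(b-\nabla\psi).
\]
Testing \eqref{res} with $\bar\phi$, we find
\begin{align*}
z\int_D\zeta^2|w|^2+\int_\Omega\zeta^2MJ\cdot\bar J={}&-z\int_Dw\cdot\big(\zeta^2\bar f+\bar\psi\nabla\zeta^2\big)-\int_\Omega\zeta^2F\cdot\bar J\\
&-\int_\Omega E\cdot\big(\nabla\zeta^2\times(\bar b-\nabla\bar\psi)\big).
\end{align*}
Multiply by $\delta^2\rho^{-3}$. By \eqref{psi}, the three terms on the right are then bounded by
\[
CN\big(S+\eps^{1/12}(N+S)\big),\qquad CNS,\qquad C\eps(N+S)^2 .
\]
Hence \eqref{sector} gives
\begin{equation}\label{local}
\rho^{-3}\int_{K_\rho(x)}\big(|w|^2+\delta^2|J|^2\big)\le CNS+C\eps^{1/12}(N+S)^2
\end{equation}
whenever $\dist(x,\Gamma_v)\le2\rho$.

For the other points $x\in\Omega'$, \eqref{local} follows from \eqref{far}. For all remaining $x$, the ball $K_{2\rho}(x)$ does not meet $\Omega'$. There we repeat the computation with $\psi=0$ and a cutoff supported in that ball. This is allowed also near $\Gamma_w$, since $W$ carries no boundary condition.

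Taking the supremum in \eqref{local}, we obtain $N\le CS$ provided that $\eps\le\eps_0$, for a small constant $\eps_0$. If $\delta\le\rho\le\delta/\eps_0$, the norms at the scales $\rho$ and $\delta/\eps_0$ are equivalent. With $\rho_0=\eps_0\rho_1$ we have thus proved
\begin{equation}\label{large}
\|b\|_{(\rho)}+\delta\|J\|_{(\rho)}\le C\big(\|f\|_\infty+\delta\|F\|_{(\rho)}\big)\qquad\text{for }\delta\le\rho\le\rho_0 .
\end{equation}

\step{Third estimate: scales below the skin depth.}
Let $\delta\le\rho_0$ and $m=\|f\|_\infty+|F|_\delta$. By \eqref{norms} and \eqref{large},
\[
\|w\|_{(\delta)}+\delta\|J\|_{(\delta)}+\delta\|E\|_{(\delta)}\le Cm .
\]
Let $\zeta$ be a cutoff between concentric balls of radii $\delta$ and $2\delta$. We apply Lemma~\ref{current} to the real and imaginary parts of $e=\zeta E$ and $j=\zeta J$. One of its two boundary conditions holds, because the support of $\zeta$ meets at most one component of $\Gamma$. We have
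\[
\curl e=-z\zeta w+\nabla\zeta\times E,\qquad\dive j=\nabla\zeta\cdot J .
\]
Since $q\le2$, both have $L^q$ norm at most $C\delta^{3/q-2}m=C\delta^{-\alpha}m$. The norms $\|\zeta F\|_Y$ and $\|e\|_2$ obey the same bound. Thus $\|\zeta J\|_Y\le C\delta^{-\alpha}m$. Together with \eqref{holder}, this yields the resolvent estimate
\begin{equation}\label{resolvent}
\|b\|_\infty+|J|_\delta\le C\big(\|f\|_\infty+|F|_\delta\big),
\end{equation}
and $b\in X$ when the right-hand side is finite. Moreover,
\begin{equation}\label{resolvent2}
|J|_\ell\le C|F|_\ell\qquad\text{if }f=0\text{ and }\delta\le\ell\le\rho_0 .
\end{equation}
Indeed, the radii $r\le\delta$ in the definition of $|J|_\ell$ are covered by \eqref{resolvent} and \eqref{norms}, and the radii $\delta\le r\le\ell$ by \eqref{large}.

\step{Fourth estimate: the linear evolution.}
Let $T\le\rho_0^2$ and $\gamma=\alpha/4$. Given a family of norms $n_t$, consider
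\[
\sup_{0<t\le T}\Big(n_t(g(t))+\sup_{t/2\le s<t}\Big(\frac t{t-s}\Big)^\gamma n_t\big(g(t)-g(s)\big)\Big).
\]
We denote this quantity by $\|g\|_\cB$ when $n_t=\|\cdot\|_\infty$, and by $\|g\|_\cU$ when $n_t=t^{1/4}\|\cdot\|_6$. When $n_t=|\cdot|_{\sqrt t}$, we add the norm of $g$ in $L^2(\Omega\times(0,T))$ and call the sum $\|g\|_\cJ$. We say that $g$ is \emph{initially small} if its norm over $(0,T']$ tends to zero as $T'\to0$. From \eqref{norms} we get
\begin{equation}\label{product}
\|g\times b\|_\cJ\le C\|g\|_\cJ\|b\|_\cB,\qquad\|u\|_\cJ\le C\|u\|_\cU .
\end{equation}

Let $b\in L^2(0,T;V)\cap H^1(0,T;V')$ be the variational solution of
\begin{equation}\label{linear}
b_t+Lb=-\cC F,\qquad b(0)=b_0\in X .
\end{equation}
We claim that, with $C$ independent of $T$,
\begin{equation}\label{maxreg}
\|b\|_\cB+\|\curl b\|_\cJ\le C\big(\|b_0\|_\infty+\|F\|_\cJ\big).
\end{equation}
The space-time $L^2$ part is the usual energy estimate. For the rest we use Duhamel's formula
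\[
b(t)=e^{-tL}b_0+\int_0^tP(t-s)F(s)\,ds,\qquad P(\tau)=-e^{-\tau L}\cC ,
\]
and we put $Q(\tau)=\curl\int_0^\tau P(s)\,ds$.

Write $e^{-\tau L}$ as the integral of $(2\pi i)^{-1}e^{\tau z}(z+L)^{-1}$ over the boundary of $\{|\arg z|\le\theta,\ |z|\ge1/\tau\}$. For $Q$ the integrand has an extra factor $1/z$. On this contour $\delta\le\sqrt\tau$. So \eqref{norms}, \eqref{resolvent} and \eqref{resolvent2} give, for $0<\tau\le t\le T$ and $k=0,1,2$,
\begin{align}
\|\partial_t^ke^{-tL}b_0\|_\infty+|\partial_t^k\curl e^{-tL}b_0|_{\sqrt t}&\le Ct^{-k}\|b_0\|_\infty,\label{free}\\
\|P^{(k)}(\tau)g\|_\infty&\le C\tau^{-1-k}(\tau/t)^{\alpha/2}|g|_{\sqrt t},\label{Pk}\\
|Q^{(k)}(\tau)g|_{\sqrt t}&\le C\tau^{-k}|g|_{\sqrt t}.\label{Qk}
\end{align}
In \eqref{free}, the passage from the scale $\delta$ to $\sqrt t$ costs a factor $(t|z|)^{1/2}$, which is absorbed by the exponential.

Estimate \eqref{free} takes care of $b_0$. Let therefore $b_0=0$ and $\|F\|_\cJ=1$. By \eqref{norms}, for $0<s<t$,
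\begin{equation}\label{Fs}
|F(s)|_{\sqrt t}\le C\Big(\frac ts\Big)^{1/2},\qquad
|F(s)-F(t)|_{\sqrt t}\le C\Big(\frac{t-s}t\Big)^\gamma\Big(\frac ts\Big)^{1/2}.
\end{equation}
From \eqref{Pk},
\[
\|b(t)\|_\infty\le Ct^{-\alpha/2}\int_0^t(t-s)^{\alpha/2-1}(t/s)^{1/2}ds\le C .
\]
For $j=\curl b$ we have
\[
j(t)=Q(t)F(t)+\int_0^tQ'(t-s)\big(F(s)-F(t)\big)ds ,
\]
so that $|j(t)|_{\sqrt t}\le C$ by \eqref{Qk} and \eqref{Fs}.

It remains to estimate the increments between $t'=t-\tau$ and $t$. By the bounds just proved, we may assume $\tau\le t/4$. Splitting the Duhamel integrals at $t-2\tau$ and using \eqref{Pk} with $k=0,1$, we get
\begin{align*}
\|b(t)-b(t')\|_\infty&\le C(\tau/t)^{\alpha/2}+C\tau t^{-\alpha/2}\int_0^{t-2\tau}(t-s)^{\alpha/2-2}(t/s)^{1/2}ds\\
&\le C(\tau/t)^{\alpha/2}.
\end{align*}
For the current,
\begin{align*}
j(t)-j(t')={}&\big(Q(t)-Q(t')\big)F(t')+Q(2\tau)\big(F(t)-F(t')\big)\\
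&+\int_{t-2\tau}^tQ'(t-s)\big(F(s)-F(t)\big)ds\\
&-\int_{t-2\tau}^{t'}Q'(t'-s)\big(F(s)-F(t')\big)ds\\
&+\int_0^{t-2\tau}\big(Q'(t-s)-Q'(t'-s)\big)\big(F(s)-F(t')\big)ds .
\end{align*}
By \eqref{Qk} and \eqref{Fs}, each term has $|\cdot|_{\sqrt t}$ norm at most $C(\tau/t)^\gamma$. In the last one we use the bound $C\tau(t-s)^{-2}$ for the difference of the kernels. This proves \eqref{maxreg}.

\step{Fifth estimate: behaviour at the initial time.}
If $F$ is initially small in $\cJ$, then $b-b_0$ and $\curl b$ are initially small in $\cB$ and $\cJ$, respectively. To see this, suppose first that $b_0\in V$ has bounded curl. Then $b-b_0$ solves \eqref{linear} with zero initial value and source $F+M\curl b_0$. This source is initially small by \eqref{norms}, so the assertion follows from \eqref{maxreg}. The general case follows from Lemma~\ref{dense} and \eqref{maxreg}. In particular, $b\in C([0,T];X)$.

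\step{Sixth estimate: the velocity.}
Let $A=-\nu\mathbb P\Delta$ be the Stokes operator. Its semigroup satisfies the classical estimates \cite{GM}
\begin{align*}
\|\partial_t^ke^{-tA}u_0\|_p&\le Ct^{-k-\frac12+\frac3{2p}}\|u_0\|_3,\\
\|\partial_t^ke^{-tA}\mathbb P\dive G\|_p&\le Ct^{-k-1+\frac3{2p}}\|G\|_3
\end{align*}
for $p\in\{3,6\}$ and $k\in\{0,1\}$. Let
\begin{equation}\label{stokes}
v(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathbb P\dive G(s)\,ds .
\end{equation}
The computation made above for $P$, now with the kernel $\tau^{-3/4}$, gives
\begin{equation}\label{kato}
\|v\|_\cU+\sup_{t\le T}\|v(t)\|_3\le C\Big(\|u_0\|_3+\sup_{t\le T}t^{1/2}\|G(t)\|_3\Big).
\end{equation}
If $t^{1/2}\|G(t)\|_3\to0$ as $t\to0$, then $v$ is initially small in $\cU$ and belongs to $C([0,T];L^3_\sigma)$. For the first term in \eqref{stokes}, initial smallness follows from the density of $L^6_\sigma$ in $L^3_\sigma$.

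\subsection{Existence of a local solution}\label{existence}

Fix $(u_*,B_*)\in L^3_\sigma\times X$, and let $L$ be the operator frozen at $B_*$. We construct solutions on a common interval $[0,T]$ for all data with
\[
\|u_0-u_*\|_3+\|B_0-B_*\|_\infty\le r_* .
\]
The numbers $T$ and $r_*$ are chosen below.

\step{The fixed point map.}
For $\kappa\in(0,1]$, let $\mathcal O$ be the set of pairs $u:(0,T]\to L^6_\sigma$ and $B:(0,T]\to X\cap V$ such that $u$ and $\curl B$ are initially small and
\[
\|u\|_\cU+\|B-B_*\|_\cB+\|\curl B\|_\cJ\le\kappa .
\]
It is complete for the distance $d$ given by these three norms. For $(u,B)\in\mathcal O$, define $\hat u$ by \eqref{stokes} with $G=B\otimes B-u\otimes u$. Then let $\hat B$ solve \eqref{linear} with initial value $B_0$ and
\[
F=h\,\curl B\times(B-B_*)-\hat u\times B .
\]

\step{The map sends $\mathcal O$ into itself.}
Put
\[
\beta=\|e^{-tA}u_0\|_\cU+\|e^{-tL}B_0-B_*\|_\cB+\|\curl e^{-tL}B_0\|_\cJ .
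\]
The last three estimates show that $\beta\le\omega(T)+Cr_*$, where $\omega$ depends on $(u_*,B_*)$ and $\omega(T)\to0$ as $T\to0$. By \eqref{kato} and \eqref{product},
\[
\|\hat u\|_\cU\le\beta+C(\kappa^2+T^{1/2}),\qquad\|F\|_\cJ\le C\big(\kappa^2+\|\hat u\|_\cU\big).
\]
Hence \eqref{maxreg} gives
\[
\|\hat u\|_\cU+\|\hat B-B_*\|_\cB+\|\curl\hat B\|_\cJ\le C\big(\omega(T)+r_*+\kappa^2+T^{1/2}\big).
\]
This is at most $\kappa$ if we choose first $\kappa$, and then $T$ and $r_*$, small. By the fifth and sixth estimates, $\hat u$, $F$ and $\curl\hat B$ are initially small.

\step{The map is a contraction.}
Consider two elements of $\mathcal O$ at distance $d$, and two admissible data at distance $d_0$ in $L^3_\sigma\times X$. The same estimates give
\begin{align*}
\|\hat u_1-\hat u_2\|_\cU&\le C(\kappa+T^{1/2})d+Cd_0,\\
\|F_1-F_2\|_\cJ&\le C\kappa d+C\|\hat u_1-\hat u_2\|_\cU .
\end{align*}
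So the images are at distance at most $C(\kappa+T^{1/2})d+Cd_0$. For small $\kappa$ and $T$ there is a unique fixed point $(u,B)$. It belongs to $C([0,T];L^3_\sigma\times X)$ and takes the prescribed initial values. By \eqref{kato} and \eqref{maxreg}, it is Lipschitz continuous in this space as a function of the data. Finally, \eqref{holder} with $\delta=\sqrt t$ gives
\begin{equation}\label{smoothing}
t^{1/4}\|u(t)\|_6+t^{\alpha/2}[B(t)]_\alpha\le C .
\end{equation}

\step{The fixed point solves Problem~\ref{prob}.}
At the fixed point, $MJ+F$ is the field $E$ of \eqref{ohm}. So $B$ has the required regularity and satisfies the induction equation. Moreover,
\[
\|u\otimes u\|_2\le\|u\|_3\|u\|_6\le Ct^{-1/4},
\]
so $G\in L^2(\Omega\times(0,T))$. Therefore \eqref{stokes} is the variational solution of the Stokes problem and satisfies its energy equality. Since $J\times B$ and $\dive(B\otimes B)$ differ by a gradient, the momentum equation holds. Adding the energy equalities for $u$ and $B$ gives \eqref{energy}.

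\subsection{Uniqueness}\label{uniqueness}

Let $(u,B)$ be obtained on $[0,T]$ by joining finitely many of the local solutions just constructed. Let $(\tilde u,\tilde B)$ be any solution of Problem~\ref{prob} with the same data, and put
\[
v=\tilde u-u,\qquad b=\tilde B-B,\qquad j=\curl b .
\]
Let $t_1$ be the largest time such that the solutions agree on $[0,t_1]$, and suppose that $t_1<T$. We work on a short interval $I=(t_1,t_1+\tau)$, and write $\|\cdot\|_I$ for the norm of $L^2(I;L^2)$. Constants may now depend on both solutions, but not on $\tau$. We have
\begin{equation}\label{mu}
\mu(\tau):=\sup_{t\in I}\big(|J(t)|_{\sqrt{t-t_1}}+|u(t)|_{\sqrt{t-t_1}}\big)\to0\qquad\text{as }\tau\to0 ,
\end{equation}
with the exponent $\alpha$ of the local solution that contains $I$. If this local solution starts at $t_1$, \eqref{mu} is its initial smallness. Otherwise it follows from the first inequality in \eqref{norms}.

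Since $\tilde B$ is bounded, it satisfies the magnetic energy equality. Subtracting this from the energy inequality, we see that $\tilde u$ is a Leray--Hopf solution with the square integrable force $\curl\tilde B\times\tilde B$. As $u\in C([0,T];L^3)$, the standard relative energy inequality holds (cf.~\cite{KS}):
\[
\frac12\|v(t)\|_2^2+\nu\int_0^t\|\nabla v\|_2^2\le\int_0^t\!\!\int_\Omega\Big((v\cdot\nabla v)\cdot u-(\tilde B\otimes\tilde B-B\otimes B):\nabla v\Big).
\]
Split $u$ into a bounded part and a part that is uniformly small in $L^3$. Sobolev's inequality and Gronwall's lemma then give
\begin{equation}\label{v}
\sup_{t\in I}\|v(t)\|_2\le C\|b\|_I .
\end{equation}

The difference of the induction equations is
\[
b_t+\cC\big(\eta j+h\,j\times\tilde B+G\big)=0,\qquad G=(hJ-u)\times b-v\times\tilde B .
\]
Here $\|G\|_I<\infty$, because $b$ and $\tilde B$ are bounded. Test with $b$ and note that $(j\times\tilde B)\cdot j=0$. Then estimate $b_t$ from the equation. This yields
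\[
\sup_{t\in I}\|b(t)\|_2+\|b\|_{L^2(I;V)}+\|b_t\|_{L^2(I;V')}\le C\|G\|_I .
\]
Since $b(t_1)=0$ and $\|b\|_2^2\le\|b\|_V\|b\|_{V'}$, Hardy's inequality in time gives
\[
\int_I\frac{\|b(t)\|_2^2}{t-t_1}\,dt\le2\|b\|_{L^2(I;V)}\|b_t\|_{L^2(I;V')}\le C\|G\|_I^2 .
\]
We now apply \eqref{mult} with $\delta=\sqrt{t-t_1}$ to the first term of $G$, and \eqref{v} to the second. The result is
\[
\|G\|_I\le C\big(\mu(\tau)+\tau\big)\|G\|_I .
\]
For small $\tau$ this forces $G=0$, and hence $b=0$ and $v=0$ on $I$. This contradicts the definition of $t_1$.

\subsection{Stability and continuation}

Let $T^*$ be the supremum of the times that can be reached by joining finitely many local solutions. By Section~\ref{uniqueness}, these fit together into one pair $(u,B)\in C([0,T^*);L^3_\sigma\times X)$, which satisfies \eqref{energy} and statement (b).

For $T<T^*$, the trajectory over $[0,T]$ is compact in $L^3_\sigma\times X$. It is therefore covered by the interiors of finitely many of the balls from Section~\ref{existence}. On their union we have a common existence time $T_1$, a common Lipschitz constant, and \eqref{smoothing} with a common exponent $\alpha$. For $t\le T_1$ this is the bound in (a). For $t>T_1$ we restart the solution at $t-T_1$. Iterating the local Lipschitz estimate finitely many times gives (c).

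Suppose that $T^*<\infty$ and that $(u,B)(t_k)\to(u_*,B_*)$ for some $t_k\uparrow T^*$. By Section~\ref{existence}, for large $k$ the solution can be restarted at $t_k$ for a time independent of $k$. This contradicts the definition of $T^*$.

Finally, let $r_*$ and $T$ be the numbers associated with $(u_*,B_*)=(0,0)$. For data in the corresponding ball, \eqref{smoothing}, \eqref{energy} and interpolation give
\[
\|u(T)\|_3+\|B(T)\|_\infty\le C\,\mathcal E(0)^\vartheta
\]
for some $\vartheta>0$. If the data are small enough, the right-hand side is at most $r_*$. Since the energy does not increase, this step can be repeated indefinitely, and $T^*=\infty$. Theorem~\ref{main} is proved.\qed

\end{document}
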